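\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Toric Varieties via Deck Groups]
{Toric Varieties via the Deck Groups of a Polarized Endomorphism}
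\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polarized endomorphism of a normal projective variety $X$.
We give short proofs, under weaker hypotheses, of the two toric criteria of Meng and Zhang.

First, if $X$ is almost homogeneous under a linear algebraic group for which $f$ is equivariant,
then $X$ is toric.

Second, if the smooth locus of $X$ is algebraically simply connected and $f$ is quasi-\'etale away from
an $f^{-1}$-invariant reduced divisor $D$, then $(X,D)$ is a toric pair.
Indeed, the iterates of $f$ are Galois by Abhyankar's lemma, and the big torus is the identity component
of the closure of their deck groups.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field $k$ is algebraically closed and has characteristic zero, and $X$ denotes
a normal projective variety with $n:=\dim X\ge 1$.

We call a surjective morphism $f:X\to X$ {\it polarized} when $f^*H\sim qH$ for an ample Cartier divisor $H$
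and an integer $q\ge 2$. We call $(X,D)$ a {\it toric pair} when $D$ is a reduced divisor whose complement
is a torus, and the translations of this torus extend to an action on $X$.

Meng and Zhang \cite{MZ} found two ways to recognize a toric pair from a polarized endomorphism.
In this note we derive both from textbook facts on ramification and on linear algebraic groups.
The first criterion starts from a given group action.

\begin{theorem}\label{thm-A}
Let a linear algebraic group $G$ act on $X$ with a dense open orbit $U$, and let $f:X\to X$ be polarized.
Suppose that some homomorphism $\varphi:G\to G$ satisfies $f\circ g=\varphi(g)\circ f$ for every $g\in G$.
Then $D:=X\setminus U$ is a divisor and $(X,D)$ is a toric pair.
\end{theorem}

This is \cite[Theorem 1.1]{MZ} without the assumptions that $K_X+D$ is $\Q$-Cartier and that $\varphi$ is surjective.

In the second criterion, which is the main one, no group is given.
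It is stated in \cite{MZ} in terms of the {\it complexity} $c(X,D)$.
This is the infimum of $n+r-\sum a_i$ over all expressions $\sum a_iS_i\le D$ with $a_i\ge 0$ and $S_i$ effective
Weil divisors, where $r$ is the dimension of the $\R$-span of the $S_i$ modulo algebraic equivalence.

\begin{theorem}\label{thm-B}
Let $D$ be a reduced divisor on $X$. Suppose that
\begin{itemize}
\item[(i)] $f:X\to X$ is polarized, $f^{-1}(D)=D$, and $f|_{X\setminus D}$ is quasi-\'etale; and
\item[(ii)] the smooth locus $X_{\reg}$ satisfies $\pi_1^{\alg}(X_{\reg})=1$.
\end{itemize}
Then $(X,D)$ is a toric pair. In particular, $c(X,D)\le 0$.
\end{theorem}

In \cite[Theorem 1.2]{MZ} the conclusion is $c(X,D)\le 0$, and it is assumed in addition that $X$ is smooth
in codimension $2$, that $(X,\Gamma)$ is klt for some $\Gamma$, and that $h^1(X,\mathcal{O}_X)=0$.

\begin{remark}\label{rmk-history}
(1) Following Hwang and Nakayama \cite{HN}, Meng and Zhang show that the sheaf of logarithmic $1$-forms is semistable
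with vanishing Chern numbers. The flatness theorem of \cite{GKP} makes it free, the extension theorem of \cite{GKKP}
bounds the complexity, and toric pairs are then obtained from \cite{BH} and \cite{BMSZ}.
Meng and Zhong \cite{MZg} take the same route for int-amplified endomorphisms.
The proof of \cite[Theorem 1.1]{MZ} rests on \cite{BH}, equivariant resolution and \cite{BZ}.
None of these results is used here.

(2) The closest work to ours is that of Moraga, Y\'a\~nez and Yeong \cite{MYY1,MYY2}, who treat log Calabi--Yau pairs
up to finite covers. The idea of passing to Galois endomorphisms and studying their nested deck groups is found there.
In \cite{MYY1} the Galois property is obtained on a finite cover, from finiteness and Jordan theorems for fundamental
groups of Fano type pairs. The torus is supplied by a structure theorem for automorphisms of log Calabi--Yau pairs,
and its rank is found by adjunction, induction on the dimension and estimates on multiplicities of quotient singularities.
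We replace these three stages by Lemma \ref{lem-galois} and by Steps 2 and 3 of Proposition \ref{prop-deck}.

(3) Jiang and Luo \cite{JL} recently proved, using Cox rings and reflection groups, that a smooth rationally connected
projective variety with an int-amplified Galois endomorphism is toric. They need smoothness but only one Galois map,
whereas Proposition \ref{prop-deck} allows any normal $X$ but needs all iterates to be Galois.
In topology, self-covers with this last property were related to tori by van Limbeek \cite{vL}.
\end{remark}

Theorem \ref{thm-B} yields \cite[Corollaries 1.4 and 1.5]{MZ}. The second of these no longer requires
$X$ to be smooth in codimension $2$ or $K_X+D$ to be $\Q$-Cartier.

\begin{corollary}\label{cor-smooth}
If $X$ is smooth and rationally connected, and $f$ and $D$ satisfy Theorem \ref{thm-B}(i), then $(X,D)$ is a toric pair.
\end{corollary}

Recall that $X$ has {\it Fano type} when $-(K_X+\Delta)$ is ample for some klt pair $(X,\Delta)$.

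\begin{corollary}\label{cor-cover}
Let $f$ and $D$ satisfy Theorem \ref{thm-B}(i). Suppose that $X$ has Fano type or, more generally,
that $\pi_1^{\alg}(X_{\reg})$ is finite. Then $f$ lifts to a polarized endomorphism of a quasi-\'etale cover
$\pi:\widetilde{X}\to X$ for which $(\widetilde{X},\pi^{-1}(D))$ is a toric pair.
\end{corollary}

The model for our proof of Theorem \ref{thm-B} is the following.

\begin{example}
Let $f$ raise the coordinates of $\PP^n$ to the $q$-th power.
The deck transformations of $f^m$ multiply the coordinates by $q^m$-th roots of unity.
As $m$ varies, they form a Zariski dense subgroup of the big torus.
So the torus can be reconstructed from $f$ alone.
\end{example}

\section{Preliminary results}

\begin{setup}{\bf Notation and terminology.}
Divisors are Weil divisors with integer coefficients, unless we say otherwise.
A {\it cover} is a finite surjective morphism $h:Y\to Z$ of normal varieties.
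For a prime divisor $P\subset Z$ we have $h^*P=\sum e_QQ$, where $Q$ runs over the prime divisors above $P$
and $e_Q$ is the ramification index. The cover is {\it quasi-\'etale} if it is \'etale in codimension one,
that is, if every $e_Q$ equals $1$. It is {\it Galois} if $k(Y)/h^*k(Z)$ is Galois.
In that case the Galois group, or {\it deck group}, acts on $Y$ by normality.

A polarized endomorphism $f$ always comes with $H$ and $q$ as above, and $H$ may be replaced by a positive multiple.
Since $f^*H$ is ample and $(f^*H)^n=q^nH^n$, the map $f$ is a cover of degree $q^n$.
\end{setup}

\begin{setup}{\bf Standard facts.}\label{facts}
The proofs of the two theorems quote only the following.
\begin{itemize}
\item[(a)] {\it Inertia} \cite[I.7 and IV.2]{Se}. The deck group of a Galois cover acts transitively on the prime divisors
above a given one. The inertia group of a prime divisor $Q$, which consists of the elements fixing $Q$ pointwise,
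is cyclic of order $e_Q$.
\item[(b)] {\it Purity} \cite[X.3]{SGA}. A quasi-\'etale cover of a smooth variety is \'etale.
Removing a closed subset of codimension at least $2$ from a smooth variety does not change $\pi_1^{\alg}$.
\item[(c)] {\it Linear algebraic groups} \cite[\S\S 4, 7, 8, 11]{Bo}. Homomorphisms preserve Jordan decompositions.
Every unipotent element lies in the image of a homomorphism from $\Ga$, and the representations of $\Ga$ have the form
$t\mapsto\exp(tA)$ with $A$ nilpotent. In a commutative group the semisimple elements form a closed subgroup.
A connected group whose elements are all semisimple is a torus.
A torus in $\PGL_{N+1}$ can be diagonalized, and a closed subgroup of a torus is an intersection of kernels of characters.
\item[(d)] {\it Linearization} \cite[Corollary 1.6]{GIT}. If a connected linear algebraic group acts on $X$,
then every line bundle on $X$ has a positive power which is linearizable.
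\end{itemize}
\end{setup}

The next lemma will give both the dimension of the torus and its boundary.

\begin{lemma}\label{lem-div}
Let $f:X\to X$ be polarized and let $E$ be an effective divisor.
If for every $m\ge 1$ there is a divisor $E_m$ with $E=(f^m)^*E_m$, then $E=0$.
\end{lemma}

\begin{proof}
For any divisor $F$, the projection formula gives
$$q^{n-1}\,f^*F\cdot H^{n-1}=f^*F\cdot(f^*H)^{n-1}=f_*f^*F\cdot H^{n-1}=q^n\,F\cdot H^{n-1}.$$
Thus the integer $E\cdot H^{n-1}=q^m\,E_m\cdot H^{n-1}$ is divisible by every power of $q$, and so is zero.
As $E$ is effective and $H$ is ample, $E=0$.
\end{proof}

\section{Proof of Theorem \ref{thm-A}}

The point is that orbits of $\Ga$ have bounded degree, while $f$ multiplies degrees by $q$.

\begin{proof}[Proof of Theorem \ref{thm-A}]
The identity component of $G$ is mapped into itself by $\varphi$, and it is transitive on $U$ because $U$ is irreducible.
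So we may take $G$ connected. By \ref{facts}(d), after replacing $H$ by a multiple, $|H|$ embeds $X$ in $\PP^N$
and $G$ acts through a representation $G\to\GL_{N+1}$.

For a homomorphism $\lambda:\Ga\to G$ and a point $x\in X$, let $\gamma_{\lambda,x}:\PP^1\to X$ be the morphism
extending $t\mapsto\lambda(t)x$. Here $\lambda(t)$ acts as $\exp(tA)$ with $A^{N+1}=0$.
Hence $\gamma_{\lambda,x}$ is given by polynomials of degree at most $N$, and $\deg\gamma_{\lambda,x}^*H\le N$
for all $\lambda$ and $x$. Equivariance gives $f^m\circ\gamma_{\lambda,x}=\gamma_{\varphi^m\circ\lambda,\,f^m(x)}$. Therefore
$$q^m\deg\gamma_{\lambda,x}^*H=\deg\,(f^m\circ\gamma_{\lambda,x})^*H\le N\qquad\text{for all } m\ge 1,$$
and $\gamma_{\lambda,x}$ is constant.

By \ref{facts}(c), all unipotent elements of $G$ act trivially on $X$.
So the quotient $T$ of $G$ by the kernel of the action consists of semisimple elements, and is a torus.
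We finish as in \cite[\S 3]{MZ}. Since $T$ is commutative, all points of $U$ have the same stabilizer.
This stabilizer acts trivially on $X$ and hence is trivial. Thus $U\cong T$.
In particular $U$ is affine, so its complement has pure codimension one.
\end{proof}

\begin{remark}
We have taken $\varphi$ to be a homomorphism of algebraic groups, and this loses nothing.
Given an abstract $\varphi$, divide $G$ by the kernel of the action.
The closed subgroup $\{(g,h): f\circ g=h\circ f\}$ of $G\times G$ then projects bijectively,
hence isomorphically, onto the first factor. So it is the graph of an algebraic homomorphism.
\end{remark}

\section{The deck groups}

\begin{proposition}\label{prop-deck}
Let $f:X\to X$ be polarized. Suppose that $\Pic(X)$ is torsion free and that every iterate $f^m$ is Galois,
with deck group $G_m$. Then $G_\infty:=\bigcup_m G_m$ is a dense subgroup of a linear algebraic group $G$ acting faithfully on $X$.
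The identity component $T$ of $G$ is a torus, and it acts simply transitively on the complement of a reduced divisor $B$.
\end{proposition}

\begin{proof}
Put $K:=k(X)$ and $K_m:=(f^m)^*K$, so that $G_m=\Gal(K/K_m)$.
For $l\ge m$ the extension $K_m/K_l$ is isomorphic to $K/K_{l-m}$, and hence is Galois.
So $G_m$ is a normal subgroup of $G_l$. Thus $G_\infty$ is a group in which each $G_m$ is normal.

\medskip\noindent
{\bf Step 1: the group $G$.}
Take $H$ very ample and embed $X$ in $\PP^N$ by $|H|$.
Each $g\in G_m$ fixes the class of $(f^m)^*H\sim q^mH$. As $\Pic(X)$ is torsion free, $g^*H\sim H$.
So $G_\infty$ lies in the stabilizer of $X$ in $\PGL_{N+1}$.
This stabilizer is closed, and it acts faithfully on $X$ because $X$ is irreducible and spans $\PP^N$.
Let $G$ be the Zariski closure of $G_\infty$ in it.

\medskip\noindent
{\bf Step 2: $T$ is a torus.}
The normalizer of $G_m$ in $G$ is closed and contains $G_\infty$, so it equals $G$.
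For $g\in G_m$, the morphism $t\mapsto tgt^{-1}$ therefore maps the connected group $T$ into the finite set $G_m$,
and must be constant. So $T$ commutes with $G_\infty$, and by density with $G$. In particular, $T$ is commutative.
Since $T$ is open in $G$, the subgroup $T\cap G_\infty$ is dense in $T$.
Its elements have finite order, so they are semisimple.
By \ref{facts}(c), all elements of $T$ are semisimple and $T$ is a torus.

\medskip\noindent
{\bf Step 3: $T$ has a dense free orbit.}
A $G$-invariant rational function lies in $K^{G_m}=K_m$ for every $m$.
Its divisor of poles is then a pullback under every $f^m$, and vanishes by Lemma \ref{lem-div}. Hence $K^G=k$.
Since $G/T$ is finite, $K^T$ is algebraic over $K^G$. So $K^T=k$ as well.

Choose coordinates $x_0,\dots,x_N$ in which $T$ lies in the diagonal torus $S\subset\PGL_{N+1}$.
As $X$ lies in no hyperplane, we can rescale them so that $p:=[1:\dots:1]\in X$.
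Identify $S$ with its orbit $Sp=\{x_0\cdots x_N\ne 0\}$. Then $T\subseteq X\cap S$.
A character $\chi$ of $S$ which is trivial on $T$ restricts to a $T$-invariant function on the dense open subset $X\cap S$ of $X$.
This function is constant, with value $\chi(p)=1$.
Such characters cut out $T$ in $S$ by \ref{facts}(c), so $X\cap S=T$.
We take $B:=X\cap\{x_0\cdots x_N=0\}$ with its reduced structure.
\end{proof}

\section{Proof of Theorem \ref{thm-B}}

The Galois property comes from the following form of Abhyankar's lemma (cf.~\cite[X.3.6]{SGA}).
We include the classical argument.

\begin{lemma}\label{lem-galois}
Let $h:X\to Z$ be a cover, where $\pi_1^{\alg}(X_{\reg})=1$.
Suppose that for each prime divisor $P\subset Z$, all prime divisors of $X$ above $P$ have the same ramification index $e(P)$.
Then $h$ is Galois.
\end{lemma}

\begin{proof}
Let $L$ be the Galois closure of $k(X)/k(Z)$ and let $Y$ be the normalization of $X$ in $L$.
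Put $\Gamma:=\Gal(L/k(Z))$ and $\Lambda:=\Gal(L/k(X))$.
By the minimality of $L$, the conjugates of $\Lambda$ in $\Gamma$ have trivial intersection.

Let $Q\subset Y$ be a prime divisor, $P$ its image in $Z$, and $I\subseteq\Gamma$ its inertia group.
By \ref{facts}(a), $Q$ has ramification index $|I|$ over $Z$ and $|I\cap\Lambda|$ over $X$.
Ramification indices multiply in towers, so $[I:I\cap\Lambda]=e(P)$.
For $\sigma\in\Gamma$, the divisor $\sigma^{-1}Q$ also lies above $P$, and its inertia group is $\sigma^{-1}I\sigma$.
The same computation therefore gives
$$[I:I\cap\sigma\Lambda\sigma^{-1}]=e(P)\qquad\text{for all }\sigma\in\Gamma.$$
The cyclic group $I$ has only one subgroup of index $e(P)$.
So $I\cap\Lambda$ lies in every conjugate of $\Lambda$, and is trivial.
Thus $Y\to X$ is quasi-\'etale, and hence \'etale over $X_{\reg}$ by \ref{facts}(b).
Since $Y$ is irreducible and $\pi_1^{\alg}(X_{\reg})=1$, we get $L=k(X)$.
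\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Condition (i) passes to each iterate $f^m$. In particular, $f^m$ maps the finite set of components of $D$ onto itself,
hence bijectively. So exactly one prime divisor lies above each component of $D$.
Above any other prime divisor, all ramification indices are $1$. By Lemma \ref{lem-galois}, $f^m$ is Galois.

A line bundle of finite order $d$ defines a connected \'etale cyclic cover of $X$ of degree $d$.
This cover is normal, hence irreducible, so it stays connected over $X_{\reg}$ and $d=1$ by (ii).
Thus $\Pic(X)$ is torsion free. Proposition \ref{prop-deck} now provides $G$, $T$ and a toric pair $(X,B)$.

We claim that $D=B$. The closed set $D=(f^m)^{-1}(D)$ is stable under every $G_m$, and so under $G$.
It therefore misses the dense $T$-orbit, that is, $D\le B$.
Since $G$ normalizes $T$, it preserves the dense $T$-orbit, and hence also $B$.
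So $E:=B-D$ is a reduced $G$-stable divisor having no component in $D$.
Let $E_m$ be the reduced divisor $f^m(E)$.
By \ref{facts}(a), the prime divisors above the components of $E_m$ are exactly the components of $E$.
They are unramified by (i), so $E=(f^m)^*E_m$. Lemma \ref{lem-div} gives $E=0$, as claimed.

Finally, let $D_1,\dots,D_\ell$ be the components of $D$.
Taking divisors of characters of $T$ embeds $\Z^n$ in $\bigoplus\Z D_i$ as a group of principal divisors.
So the span of the $D_i$ modulo algebraic equivalence has dimension $r\le\ell-n$, and $c(X,D)\le n+r-\ell\le 0$.
\end{proof}

As in \cite{MZ}, each corollary needs one known theorem on fundamental groups, which serves only to arrange condition (ii).
These theorems pass from $\mathbb{C}$ to $k$ by the Lefschetz principle.

\begin{proof}[Proof of Corollary \ref{cor-smooth}]
A smooth projective rationally connected variety has trivial $\pi_1^{\alg}$ \cite[Corollary 4.18]{De}.
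So Theorem \ref{thm-B} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-cover}]
If $X$ has Fano type, then $\pi_1^{\alg}(X_{\reg})$ is finite \cite[Theorem 1.13]{GKP}.
We pass to the universal cover, following \cite[Lemma 5.1]{MZ}.
Let $W\to X_{\reg}$ be the connected finite \'etale cover with $\pi_1^{\alg}(W)=1$,
and let $\pi:\widetilde{X}\to X$ be the normalization of $X$ in $k(W)$. Then $\pi$ is quasi-\'etale.
The smooth open sets
$$V:=W\cap(f\circ\pi)^{-1}(X_{\reg})\ \subseteq\ W\ \subseteq\ \widetilde{X}_{\reg}$$
have complements of codimension at least $2$ in $\widetilde{X}$.
By \ref{facts}(b), all three have trivial $\pi_1^{\alg}$.

Hence $f\circ\pi:V\to X_{\reg}$ lifts to a morphism $V\to W$.
The closure of its graph in the fibre product of $f\circ\pi$ and $\pi$ is finite and birational over the first factor $\widetilde{X}$,
which is normal. So the lift extends to a morphism $\widetilde{f}:\widetilde{X}\to\widetilde{X}$
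with $\pi\circ\widetilde{f}=f\circ\pi$.
This identity shows that $\widetilde{f}$ is finite, surjective and polarized by $\pi^*H$,
and that $\widetilde{D}:=\pi^{-1}(D)$ satisfies $\widetilde{f}^{-1}(\widetilde{D})=\widetilde{D}$.
It also shows that $\widetilde{f}$ is quasi-\'etale off $\widetilde{D}$, because $f\circ\pi$ is.
Now apply Theorem \ref{thm-B} to $(\widetilde{X},\widetilde{D})$ and $\widetilde{f}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo}
A.~Borel, Linear algebraic groups, 2nd ed., Grad. Texts in Math. \textbf{126}, Springer, 1991.

\bibitem{BZ}
M.~Brion and D.-Q.~Zhang, Log Kodaira dimension of homogeneous varieties,
Adv. Stud. Pure Math. \textbf{75} (2017), 1--6.

\bibitem{BH}
A.~Broustet and A.~H\"oring, Singularities of varieties admitting an endomorphism,
Math. Ann. \textbf{360} (2014), 439--456.

\bibitem{BMSZ}
M.~Brown, J.~McKernan, R.~Svaldi and H.~Zong, A geometric characterization of toric varieties,
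Duke Math. J. \textbf{167} (2018), 923--968.

\bibitem{De}
O.~Debarre, Higher-dimensional algebraic geometry, Universitext, Springer, 2001.

\bibitem{GKKP}
D.~Greb, S.~Kebekus, S.~J.~Kov\'acs and T.~Peternell, Differential forms on log canonical spaces,
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{114} (2011), 87--169.

\bibitem{GKP}
D.~Greb, S.~Kebekus and T.~Peternell, \'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves,
and quotients of abelian varieties, Duke Math. J. \textbf{165} (2016), 1965--2004.

\bibitem{SGA}
A.~Grothendieck, Rev\^etements \'etales et groupe fondamental (SGA 1),
Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem{HN}
J.-M.~Hwang and N.~Nakayama, On endomorphisms of Fano manifolds of Picard number one,
Pure Appl. Math. Q. \textbf{7} (2011), 1407--1426.

\bibitem{JL}
Z.~Jiang and Y.~Luo, Varieties admitting polarized Galois endomorphisms, arXiv:2610.05248.

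\bibitem{MZ}
S.~Meng and D.-Q.~Zhang, Characterizations of toric varieties via polarized endomorphisms,
Math. Z. \textbf{292} (2019), 1223--1231; arXiv:1702.07883.

\bibitem{MZg}
S.~Meng and G.~Zhong, Rigidity of rationally connected smooth projective varieties from dynamical viewpoints,
arXiv:2005.03983.

\bibitem{MYY1}
J.~Moraga, J.~I.~Y\'a\~nez and W.~Yeong, Polarized endomorphisms of Fano varieties with complements, arXiv:2401.15506.

\bibitem{MYY2}
J.~Moraga, J.~I.~Y\'a\~nez and W.~Yeong, Polarized endomorphisms of log Calabi--Yau pairs, arXiv:2406.18092.

\bibitem{GIT}
D.~Mumford, J.~Fogarty and F.~Kirwan, Geometric invariant theory, 3rd ed., Springer, 1994.

\bibitem{Se}
J.-P.~Serre, Local fields, Grad. Texts in Math. \textbf{67}, Springer, 1979.

\bibitem{vL}
W.~van Limbeek, Towers of regular self-covers and linear endomorphisms of tori,
Geom. Topol. \textbf{22} (2018), 2427--2464.

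\end{thebibliography}
\end{document}
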